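# EVERY FOLIATION MINIMIZES ENERGY FOR SOME METRIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the round 3-sphere, the flows of least energy and of least volume are the Hopf flows. This paper treats the inverse problem: which flows and foliations are optimal for some metric? In dimensions three and higher there is no obstruction. Every smooth foliation of a closed manifold is an absolute minimum of energy, unique up to orthogonal complementation, for a set of smooth metrics which is dense in every Hölder topology of exponent less than one. Every flow is also the unique minimum of the Gluck–Ziller volume for some metric. The foliation is kept fixed throughout, and only the metric is changed.

## 1. Introduction

A smooth field $W$ of tangent $p$-planes on a closed connected Riemannian $n$-manifold $(M,g)$ is determined by the trace-free part $\sigma_W$ of the orthogonal projection onto $W$. We regard $\sigma_W$ as a section of the bundle $\mathcal S$ of trace-free symmetric endomorphisms, with inner product $\frac12\operatorname{Tr}(\alpha\beta)$. We assume $0<p<n$, and write $q=n-p$. The *energy* and the *volume* of $W$ are:

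$$
E(W)=\frac12\int_M|\nabla\sigma_W|^2,\qquad
\operatorname{Vol}(W)=\int_M\sqrt{\det\bigl(I+(\nabla\sigma_W)^*\nabla\sigma_W\bigr)}
\tag{1-1}
$$

(see [3], [6], [8]). If $W$ is spanned by a unit vector field $X$, then $\nabla\sigma_W$ may be replaced by $\nabla X$, and these become the vertical energy and the Sasaki volume of $X$. Up to an additive constant, both functionals have the form $\mathcal F(W)=\int F(\nabla\sigma_W)$, where $F(B)=\frac12|B|^2$ or $F(B)=\sqrt{\det(I+B^*B)}-1$. The Euler–Lagrange equation is:

$$
\bigl(\operatorname{div}DF(\nabla\sigma_W)\bigr)\,W\subset W.
\tag{1-2}
$$

For the energy of a unit vector field it reads $\nabla^*\nabla X=|\nabla X|^2X$ [20], [21].

Gluck and Ziller [8] introduced the volume in order to single out the best flows on a manifold, and showed that on the unit 3-sphere these are the Hopf flows. The same answer was obtained for the energy by Brito [2] and by Higuchi, Kay and Wood [11]. On higher-dimensional unit spheres the Hopf flows are unstable [14], [21], and the infimum of the energy is not attained [1]. The quaternionic Hopf fibrations are unstable too [3]. So a smooth minimum need not exist. Above dimension two, the known minima have been identified by calibrations, Bochner formulas or spectral computations, and their geometry is very special. In [11], for example, minimality forces the flow to be geodesic and shear-free.

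This raises the question of what optimality implies about a foliation when the metric is arbitrary. The corresponding question for geodesic flows and minimal foliations was studied by Gluck [7] and Sullivan [18], [19], and there are homological obstructions. For harmonic maps, Eells and Ferreira [5] showed that in dimensions three and higher every homotopy class acquires a critical point after a change of metric. We ask for a prescribed foliation to be the absolute minimum. As an equation for $g$, (1-2) is underdetermined but not elliptic. Its linearization contains a transport equation along the leaves, and the solvability of such equations ordinarily depends on the dynamics.

In §2 we give a criterion for a critical plane field to be an absolute minimum (Proposition 2.2). In §3 we compute how (1-2) depends on the metric. In §4 we add rapid oscillations to a given metric, so that the criterion holds and (1-2) is nearly satisfied. The main step is taken in §5, where we show that resonance with these oscillations removes the transport problem, whatever the dynamics (Proposition 5.3). In §6 we solve (1-2) exactly, and obtain:

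**Main Theorem.** *Let $V$ be the tangent bundle of a smooth $p$-dimensional foliation of a closed connected Riemannian manifold $(M,g_0)$ of dimension $n\geqslant3$. Let $\mathcal U$ be a $C^{0,\beta}$-neighbourhood of $g_0$, where $0<\beta<1$.*

(a) *There is a smooth metric $g\in\mathcal U$ for which $V$ is an absolute minimum of $E$ over all $p$-plane fields. There is no other minimum, apart from $V^\perp$ when $p=q$.*

(b) *If $p=1$, there is a smooth metric $g\in\mathcal U$ such that, for a constant multiple of $g$, the line field $V$ is the unique absolute minimum of $\operatorname{Vol}$.*

*When $p=1$, both metrics may be chosen to agree with $g_0$ on $V$.*

Thus every nowhere-zero vector field, with its given parametrization, is up to sign the unique unit vector field of least energy for some metric. In particular, every homotopy class of flows contains a smooth absolute minimum of either functional, for a suitable metric. There are metrics on $S^3$, uniformly close to the round one, whose optimal plane field is the Reeb foliation. There are others whose optimal flow has no closed orbit [15]. Likewise, each of the unstable Hopf fibrations becomes the unique minimum of energy after a uniformly small change of the round metric. The restriction $\beta<1$ is sharp, whereas part (b) remains open for $p\geqslant2$ (Remark 6.1).

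The proof draws on several older ideas. The inversion of underdetermined operators by differential algebra is due to Nash [17] and Gromov [9, §2.3.8]. Linearizing at a specially chosen non-trivial state is Coron's return method, which was combined with Gromov's in [4]. The mean force exerted by short metric waves is familiar in general relativity [12], and the final iteration is Moser's [16]. A different inverse problem, in which a map is made harmonic by adjusting the target metric, is treated in [13].

## 2. A Criterion for Absolute Minimality

In this section $F$ is either Lagrangian, and $c,C$ denote positive constants depending only on $n$. Put $\Psi(t)=\min(t,t^2)$. By considering the cases $t\leqslant y$ and $t>y$, one sees that:

$$
yt\leqslant y^2+\Psi(t),\qquad 0\leqslant y\leqslant1,\quad t\geqslant0.
\tag{2-1}
$$

The volume Lagrangian is not convex, but it does lie above its tangent planes at points near the origin.

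**2.1 Lemma.** *If $|A|\leqslant c$, then for every $B$:*

$$
F(B)\geqslant F(A)+\langle DF(A),B-A\rangle+c\,\Psi(|B-A|).
$$

*Proof.* We have $F(B)=\frac12|B|^2+O(|B|^4)$ and $F(B)\geqslant\sqrt{1+|B|^2}-1$. Choose $r$ so that $D^2F\geqslant\frac12$ on the ball of radius $r$, and let $|A|\leqslant r$. For $|B|\leqslant r$ the inequality follows from Taylor's theorem. For $|B|\geqslant r$ we have $F(B)\geqslant c|B|$ and $|B-A|\leqslant2|B|$, while the first two terms on the right are at most $C|A||B|$. □

**2.2 Proposition (Comparison Inequality).** *There is a constant $c_0=c_0(n)>0$ with the following property. Let $V$ satisfy (1-2), and put $\sigma=\sigma_V$. Suppose that for some $\lambda\in(0,1]$ we have $\max|\nabla\sigma|\leqslant c_0\lambda$, and*

$$
\lambda\int_M|\alpha|\leqslant\int_M|\nabla\alpha|
\tag{2-2}
$$

*for all $C^1$ sections $\alpha$ of $\mathcal S$ pointwise orthogonal to $\sigma$. Given any $p$-plane field $W$, write $\sigma_W=f\sigma+\alpha$ with $\alpha\perp\sigma$. Then:*

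$$
\mathcal F(W)-\mathcal F(V)\geqslant c\lambda^2\int_M|\alpha|^2.
$$

*In particular $\mathcal F(W)>\mathcal F(V)$, unless $W=V$ or $W=V^\perp$.*

*Proof.* Put $A=\nabla\sigma$, $\Lambda=\max|A|$, $P=DF(A)$, and

$$
Y=\nabla\sigma_W-fA=df\otimes\sigma+\nabla\alpha.
$$

Since $|\sigma_W|=|\sigma|$ is constant and $\langle\nabla\alpha,\sigma\rangle=-\langle\alpha,A\rangle$, we have:

$$
(1-f^2)|\sigma|^2=|\alpha|^2,\qquad |df|+|\nabla\alpha|\leqslant C(|Y|+\Lambda|\alpha|).
\tag{2-3}
$$

As $F$ is even, it follows that $|F(fA)-F(A)|\leqslant C\Lambda^2|\alpha|^2$ and $|DF(fA)-fP|\leqslant C\Lambda|\alpha|^2$. The values of $P$ lie in the image of $A$. They are therefore tangent to the Grassmannian $\mathcal G\subset\mathcal S$ at $\sigma$, and orthogonal to $\sigma$. Lemma 2.1, applied at $fA$, now gives:

$$
F(\nabla\sigma_W)-F(A)\geqslant f\langle P,\nabla\alpha\rangle+c\,\Psi(|Y|)-C\Lambda|\alpha||Y|-C\Lambda^2|\alpha|^2.
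\tag{2-4}
$$

By (1-2), $\operatorname{div}P$ is normal to $\mathcal G$. It is therefore a contraction of $P\otimes A$ with the second fundamental form of $\mathcal G$, and $|\operatorname{div}P|\leqslant C\Lambda^2$. The component of $\alpha$ normal to $\mathcal G$ at $\sigma$ is at most $C|\alpha|^2$. This holds by Taylor's theorem when $\sigma_W$ is near $\sigma$, or near $-\sigma$ in the case $p=q$, and by compactness elsewhere. Integrating by parts and using (2-3):

$$
\Bigl|\int f\langle P,\nabla\alpha\rangle\Bigr|\leqslant C\int\bigl(\Lambda|\alpha||Y|+\Lambda^2|\alpha|^2\bigr).
$$

Hence (2-4) and (2-1), with $y=C\Lambda|\alpha|$, imply:

$$
\mathcal F(W)-\mathcal F(V)\geqslant c\int\Psi(|Y|)-C\Lambda^2\int|\alpha|^2.
\tag{2-5}
$$

Next apply (2-2) to $|\alpha|\alpha$. If $c_0$ is small, then (2-3) yields $\lambda\int|\alpha|^2\leqslant C\int|\alpha||Y|$. Taking $y$ in (2-1) to be a small multiple of $\lambda|\alpha|$, we deduce that $\int\Psi(|Y|)\geqslant c\lambda^2\int|\alpha|^2$. Together with (2-5), this proves the inequality. Finally, $\alpha=0$ means that $\sigma_W=\pm\sigma$. □

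## 3. The Tension as a Function of the Metric

From now on the foliation $V$ is fixed. When $p=1$, $F$ may be either Lagrangian; when $p\geqslant2$, it is the energy. A symmetric 2-tensor will be called *permitted* if $p\geqslant2$, or if $p=1$ and the tensor vanishes on $V\times V$.

Let $V^\circ$ be the annihilator of $V$, and put $\mathcal E=V^*\otimes V^\circ$. The *tension* of a metric $g$ is the section of $\mathcal E$ defined by:

$$
\tau(g)(T,Z)=g\bigl((\operatorname{div}DF(\nabla\sigma_V))T,\,Z^\perp\bigr),\qquad T\in V,\ Z\in TM.
$$

Thus (1-2) says that $\tau(g)=0$. We denote the linearization of $\tau$ at $g$ by $\mathcal L_g$. In a foliated chart, $\tau(g)$ is a smooth function of the 2-jet of $g$, and each of its terms contains a second derivative or two first derivatives. The two Lagrangians give tensions which differ only by terms at least cubic in the derivatives of $g$.

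The flat model is $\mathbb R^p\times\mathbb R^q$, with coordinates $(t,x)$, Euclidean metric $g_E$, and leaves $x=\text{const}$. Indices $a,c$ refer to $V$, indices $i,j,l$ to $V^\perp$, and $\mu$ to both. Repeated indices are summed. We put $A_{\mu ai}=g(\nabla_\mu e_a,e_i)$, and write covectors as $\Xi=(\omega,\xi)$.

**3.1 Lemma.** *The tension for the energy has the following properties.*

(a) *Its linearization at $g_E$ is given by*

$$
2(\mathcal L_0u)_{ai}=\partial_\mu\partial_\mu u_{ai}+\partial_a\partial_\mu u_{\mu i}-\partial_i\partial_\mu u_{\mu a}.
$$

*If $u$ has diagonal blocks $u',u''$ and off-diagonal block $b=(u_{ai})$, and $\partial$ is replaced by $\Xi$, this becomes:*

$$
2\mathcal L_0u=|\Xi|^2b+\omega\otimes(b^T\omega+u''\xi)-(b\xi+u'\omega)\otimes\xi.
\tag{3-1}
$$

(b) *If $u=u''$ and $\partial_ju_{ji}=0$, then up to cubic terms:*

$$
2\tau(g_E+u)_{ai}=-u_{jl}\,\partial_j\partial_au_{li}+\tfrac12\,\partial_au_{ij}\,\partial_j\operatorname{Tr}u-\tfrac12\,\partial_au_{jl}\,\partial_iu_{jl}.
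\tag{3-2}
$$

(c) *For any metric $g$, in an adapted orthonormal frame:*

$$
\begin{aligned}
\tau(e^{2f}g)_{ai}=\tau(g)_{ai}&+(n-2)A_{\mu ai}f_\mu+(p-q)f_af_i\\
&+2\bigl(A_{iaj}f_j-A_{jaj}f_i+A_{aci}f_c-A_{cci}f_a\bigr).
\end{aligned}
\tag{3-3}
$$

*Proof.* (a) To first order, $A_{\mu ai}=\frac12(\partial_\mu u_{ai}+\partial_au_{\mu i}-\partial_iu_{\mu a})$ and $\tau_{ai}=\partial_\mu A_{\mu ai}$.

(b) For a metric $dt^2+h(t,x)$, where $h$ is a metric in the $x$-variables, we have $A_{cai}=0$ and $A_{iaj}=\frac12\partial_ah_{ij}$. So $2\tau_{ai}$ is the $h$-divergence of $S=h^{-1}\partial_ah$, namely:

$$
\partial_jS^j_i+\tfrac12S^j_i\,\partial_j\log\det h-\tfrac12S^{jl}\partial_ih_{jl}.
$$

Now put $h=I+u$ and expand.

(c) Let $\pi$ be the projection onto $V$. Put $v=\operatorname{grad}f$ and $\Omega_\mu=e_\mu v^T-ve_\mu^T$. On endomorphisms, the connection of $e^{2f}g$ is $\nabla_\mu+[\Omega_\mu,\cdot\,]$. Since $\nabla_\mu\Omega_\mu=0$ and $v_\mu\Omega_\mu=0$, the left side of (3-3) is the $(i,a)$ entry of

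$$
\operatorname{Tr}\nabla^2\pi+(n-2)\nabla_v\pi+2[\Omega_\mu,\nabla_\mu\pi]+[\Omega_\mu,[\Omega_\mu,\pi]].
$$

The third term gives the second line of (3-3). The last gives $(p-q)f_af_i$, because

$$
\Omega_\mu\Omega_\mu=(2-n)vv^T-|v|^2I,\qquad
\Omega_\mu\pi\Omega_\mu=\pi vv^T+vv^T\pi-p\,vv^T-|\pi v|^2I.\qquad\square
$$

We say that a differential operator has *transverse order* at most $s$ if, in foliated charts, each of its terms contains at most $s$ derivatives in $x$. Any number of derivatives in $t$ is allowed. This notion is independent of the chart, and such bounds add under composition.

**3.2 Lemma.** *For every metric $g$, the restriction of $\mathcal L_g$ to permitted tensors which are block-diagonal with respect to $V\oplus V^{\perp_g}$ has transverse order at most $1$.*

*Proof.* For the energy, the principal symbol of $\mathcal L_g$ is (3-1) in an adapted orthonormal frame. It vanishes when $b=0$ and $\omega=0$. For the volume we have $p=1$, so $u(V,\cdot)=0$. The projection onto $V$ is then unchanged, and the variation of $A$ involves only $u$ and its derivatives along $V$. The same is therefore true of the variation of $DF(\nabla\sigma)$. Taking the divergence, or varying it, introduces one further derivative. □

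## 4. Oscillating Metrics

We identify vectors with covectors using $g_0$, and put $H=V^\perp$. A *wave* is a pair $(h,\psi)$, consisting of a smooth symmetric 2-tensor and a smooth real function, of one of the following types:

- *horizontal:* $h=\eta\otimes\eta$, where $\eta\in H$ and $\eta\perp d\psi$;
- *vertical:* $h=\eta\otimes\eta$, where $\eta\in V$ and $\eta\perp d\psi$;
- *conformal:* $h=\theta g_0$.

We write $\omega$ and $\zeta$ for the components of $d\psi$ in $V$ and $H$.

Consider a wave in the flat model, with $h$ constant and $\psi$ affine. By (3-1), $\mathcal L_0(h\cos\psi)=0$. The mean value of the coefficient of $\delta^2$ in $\tau(g_E+\delta h\cos\psi)$ will be called the *force* of the wave. For the three types it is, respectively:

$$
-\tfrac18|\eta|^4\,\omega\otimes\zeta,\qquad
\tfrac18|\eta|^4\,\omega\otimes\zeta,\qquad
\tfrac18(p-q)\theta^2\,\omega\otimes\zeta.
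\tag{4-1}
$$

The first expression follows from (3-2), the second by interchanging $V$ and $H$, and the third from (3-3). On $M$ we define the force pointwise by (4-1). By a *control wave* we mean a horizontal wave if $q\geqslant2$, and a conformal wave if $q=1$. In the latter case $p-q=n-2\neq0$.

**4.1 Lemma.** *For all sufficiently small $\kappa>0$ there is a finite family of permitted control waves and vertical waves $(h_\nu,\psi_\nu)$ with the following properties. Here $K_\nu=\operatorname{supp}h_\nu$, and $C$ depends only on $n$.*

(a) *$\omega_\nu\neq0$ on $K_\nu$, and $\omega_\nu\neq\pm\omega_{\nu'}$ on $K_\nu\cap K_{\nu'}$ if $\nu\neq\nu'$.*

(b) *The sum of the forces vanishes identically.*

(c) *At each point, as $\nu$ runs over the control waves with $h_\nu\neq0$, the tensors $\omega_\nu\otimes\zeta_\nu$ span $V\otimes H$, and the tensors $\omega_\nu\otimes h''_\nu$ span $V\otimes S^2H$.*

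(d) *At each point, every symmetric endomorphism $\alpha$ with trace-free diagonal blocks satisfies*

$$
|\alpha|\leqslant C\max_\nu\,|\eta_\nu|\,\bigl|[\eta_\nu\wedge d\psi_\nu,\alpha]\bigr|,
$$

*where the maximum is taken over the horizontal and vertical waves.*

(e) *$\sum_\nu\bigl(|h''_\nu||\omega_\nu|+|h'_\nu||\zeta_\nu|\bigr)\leqslant C\kappa$.*

*Proof.* We first prescribe a packet of waves at one point $o$, using an adapted orthonormal basis.

- If $q\geqslant2$, let $\eta$ run over the vectors $e_i$ and $(e_i+e_j)/\sqrt2$ with $i<j$. For each $\eta$, let $\zeta$ run over an orthonormal basis of $H\cap\eta^\perp$. Take all the horizontal waves with $d\psi=\kappa e_a\pm\zeta$.
- If $q=1$, take the conformal waves with $\theta=\kappa$ and $d\psi=e_a\pm e_n$.
- If $p\geqslant2$, take also the vertical waves with $\eta=e_a$ and $d\psi=e_c$, where $a\neq c$.

At $o$ the vertical waves have no force, and the other forces cancel in pairs. Properties (c) and (e) are clear. When $\kappa=0$, the bivectors $\eta\wedge d\psi$ span $\mathfrak{so}(p)\oplus\mathfrak{so}(q)$. Since $n\geqslant3$, a symmetric matrix which commutes with this algebra is scalar on each of $V$ and $H$. This gives (d) for small $\kappa$.

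Extend the packet to a neighbourhood of $o$, preserving the type of each wave. The forces of the control waves span $V\otimes H$. We may therefore restore (b) near $o$ by multiplying their amplitudes by smooth functions equal to $1$ at $o$. On a smaller neighbourhood, (c), (d) and (e) persist with $C$ doubled.

These neighbourhoods admit a finite refinement of multiplicity at most $n+1$. Choose subordinate cut-off functions with values in $[0,1]$, at least one of which equals $1$ at each point. Multiply all the tensors $h$ of a packet by the square of its cut-off. The union of the packets then satisfies (b)–(e). These four properties are unaffected when a wave $(h,\psi)$ is replaced by $(N^{-1}h,N\psi)$ for a constant $N>0$. Such rescalings make the ranges of the functions $|\omega_\nu|$ on the sets $K_\nu$ disjoint, which gives (a). □

Fix $\gamma$ with $\max(\beta,\frac12)<\gamma<1$. For small $\varepsilon>0$, put:

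$$
\delta=\varepsilon^\gamma,\qquad G=\varepsilon^{-2}g_0,\qquad k=\varepsilon^{-2}\sum_\nu h_\nu\cos(\psi_\nu/\varepsilon).
\tag{4-2}
$$

We shall consider metrics $g=G+\delta u$, where $u$ is permitted and close to $k$.

Fix a finite foliated atlas, and magnify its coordinates by $1/\varepsilon$. Let $\|\cdot\|_m$ denote the $C^{m,1/2}$ norm in the magnified charts. In these charts $\|k\|_m$ is bounded independently of $\varepsilon$, and all derivatives of $G$ are $O(\varepsilon)$. When working at a point $o$, we also make a foliated linear change of coordinates so that $g_0(o)$ is Euclidean. Freezing the amplitudes and linearizing the phases then turns $k$ into a trigonometric polynomial $k_*$ on $\mathbb R^n$, with $\mathcal L_0k_*=0$.

**4.2 Proposition (Holonomy Inequality).** *Suppose that $\|u-k\|_1\to0$ as $\varepsilon\to0$. Then for small $\varepsilon$ the metric $g=G+\delta u$ satisfies*

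$$
\max|\nabla\sigma_V|\leqslant C\kappa\delta,\qquad \delta\int_M|\alpha|\leqslant C\int_M|\nabla\alpha|,
$$

*for all $C^1$ sections $\alpha\perp\sigma_V$ of $\mathcal S$. The constant $C$ depends only on $n$.*

*Proof.* Work on a ball of radius $L=\delta^{-1/2}$ about $o$, in a magnified chart with coordinates $y$. Since $\varepsilon L^2=\varepsilon/\delta\to0$, on this ball we have

$$
g=g_E+o(1),\qquad\nabla=\partial+\delta(\Gamma+o(1)),
$$

where $\Gamma$ is the linearized Christoffel symbol of $k_*$. The $o(1)$ terms may depend on the waves, but are uniform over all centres $o$. The first inequality follows from Lemma 4.1(e).

Let $\bar\alpha$, $I_0$ and $I_1$ be the averages over the ball of $\alpha$, $|\alpha|$ and $\delta^{-1}|\nabla\alpha|$. Since $L\delta\to0$, the Euclidean Poincaré inequality shows that the average of $|\alpha-\bar\alpha|$ is $o(1)(I_0+I_1)$.

Choose a horizontal or vertical wave of $k_*$ with $\eta\neq0$, and put $e=\eta/|\eta|$ and $\Xi=d\psi$. Fix a non-negative bump function $\chi$ on the unit ball, and define:

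$$
\phi=\chi(y/L)\cos\psi,\qquad
Z=|\Xi|^{-2}\bigl((\partial_\Xi\phi)\,e-(\partial_e\phi)\,\Xi\bigr)=-\chi(y/L)\sin\psi\;e+o(1).
$$

The field $Z$ is compactly supported and has Euclidean divergence zero. Therefore:

$$
\int\nabla_Z\alpha\,dy=\delta\int[\Gamma_Z+o(1),\alpha]\,dy.
$$

The chosen wave contributes $-\frac12\sin\psi\,|\eta|\,\eta\wedge\Xi$ to $\Gamma_e$. By Lemma 4.1(a), the other waves contribute $o(1)$ to the average of $\Gamma_Z$. It follows that:

$$
|\eta|\,\bigl|[\eta\wedge\Xi,\bar\alpha]\bigr|\leqslant CI_1+o(1)I_0.
$$

Now $\bar\alpha$ lies within $o(1)I_0$ of a symmetric matrix with trace-free diagonal blocks. So Lemma 4.1(d) gives $|\bar\alpha|\leqslant CI_1+o(1)I_0$, and hence $I_0\leqslant CI_1$. To finish, cover $M$ by such balls, with multiplicity depending only on $n$, and sum. □

In what follows, constants may depend on $(M,g_0,V)$, on $\gamma$ and on the waves. They are independent of $\varepsilon$ unless otherwise stated.

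**4.3 Lemma.** *There is a permitted tensor $k'$, with $\|k'\|_m\leqslant C_m$, such that $u_0=k+\delta k'$ satisfies:*

$$
\|\tau(G+\delta u_0)\|_m\leqslant C_m(\delta^3+\varepsilon\delta),\qquad m=0,1,2,\dots
$$

*Proof.* Expand $\tau(G+\delta k)$. A derivative falling on $G$, on $h_\nu$ or on $d\psi_\nu$ produces a factor $\varepsilon$. The term independent of $\delta$ is therefore $O(\varepsilon^2)$, and the linear term is $O(\varepsilon\delta)$ because $\mathcal L_0k_*=0$. Up to the allowed error, what remains has the form

$$
\delta^2\sum v_\chi e^{\mathrm i\chi/\varepsilon},\qquad\chi=\pm\psi_\nu\pm\psi_{\nu'}.
$$

The components of $v_\chi$ are smooth functions on $M$, independent of $\varepsilon$ and supported in $K_\nu\cap K_{\nu'}$.

The terms with $\chi=\psi_\nu-\psi_\nu$ add up to the total force, which is zero. For every other term, the $V$-component $\omega$ of $d\chi$ is non-zero on the support. By (3-1), the symbol of $2\mathcal L_0$ on off-diagonal tensors is

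$$
b\mapsto|\Xi|^2b+\omega\omega^Tb-b\,\xi\xi^T,
$$

which is bounded below by $|\omega|^2$. Each of these terms is therefore cancelled by a corresponding off-diagonal term of $k'$. □

## 5. Inversion of the Linearized Operator

Write $\mathcal L=\mathcal L_{G+\delta u}$. We call a differential operator depending on $(\varepsilon,u)$ *admissible* if its coefficients in the magnified charts are fixed smooth functions of the following data: the point of $M$, the numbers $\delta$ and $\varepsilon/\delta$, the exponentials $e^{\pm\mathrm i\psi_\nu/\varepsilon}$, and a finite jet of $u$. Complex coefficients are allowed. The operator is *slow* if its coefficients involve neither $u$ nor the exponentials. Admissible operators are closed under sums, compositions and $G$-adjoints, and $\mathcal L$ is one of them.

A *test sequence* consists of numbers $\varepsilon_j\to0$, points $o_j\to o$, and permitted tensors $u_j$ such that $\|u_j-k\|_m\to0$ for every $m$. We centre the magnified chart at $o_j$, and pass to a subsequence along which the exponentials converge. Then $u_j\to k_*$, and every admissible operator $P$ has a *limit* $P_*$ on $\mathbb R^n$. For example, $\mathcal L_*=\mathcal L_0$. Limits of slow operators have constant coefficients. By the *symbol* of a constant-coefficient operator at $\Xi$ we mean its full symbol, obtained by substituting $\mathrm i\Xi$ for $\partial$.

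A *relation of weight $s$* is an admissible $\mathcal E$-valued operator $P$, of transverse order at most $s$, such that

$$
\delta P=\mathcal LQ
\tag{5-1}
$$

for some admissible $Q$ with permitted values. A relation may be composed on the right with any admissible operator, whose transverse order is then added to the weight. If $P_*$ has constant coefficients, the terms of its symbol of degree $s$ in $\xi$ form its *leading part*.

Let $\operatorname{div}_V$ denote the leafwise divergence from $S^{j+1}V\otimes\mathcal E$ to $S^jV\otimes\mathcal E$, defined using $G$. In the flat model put $\Delta=\partial_\mu\partial_\mu$, $\Delta_V=\partial_a\partial_a$, and $\Theta=\Delta(\Delta+\Delta_V)$. Note that $\Theta$ is elliptic.

**5.1 Lemma.** *There is a relation of weight $4$ and order $6$, acting on $S^2V\otimes\mathcal E$, whose limit is $\operatorname{div}_V^2\,\Theta$.*

*Proof.* We use the notation of (3-1), and write $x\odot y=\frac12(xy^T+yx^T)$. Given indices $a,c$ and a $p\times q$ matrix $v$, put:

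$$
w=2\bigl(|\Xi|^2+|\omega|^2-\omega\omega^T\bigr)v,\qquad y=w\xi,\qquad b=\omega_a\omega_c\,w,
$$

$$
u'=(\omega\cdot y)\,e_a\odot e_c-\omega_a\,e_c\odot y-\omega_c\,e_a\odot y,\qquad u''=0.
$$

Then $u'\omega=-b\xi$. So $\mathcal L_0$ maps this tensor to

$$
\tfrac12\,\omega_a\omega_c\bigl(|\Xi|^2+\omega\omega^T\bigr)w=\omega_a\omega_c\,|\Xi|^2\bigl(|\Xi|^2+|\omega|^2\bigr)v.
$$

If $p=1$, replace the diagonal blocks $(u',0)$ by $(0,-u'I)$. This makes the tensor permitted, and does not change its image, because $\mathcal L_0$ annihilates multiples of $g_E$.

These formulas are $O(p)\times O(q)$-equivariant, so they define a slow operator of order $4$ on $M$. Modify it by extending the block $u'$ by zero on $V^{\perp_g}$ instead of on $H$, which does not affect the limit. Call the result $Q_0$. Its off-diagonal part has transverse order at most $2$, and its block-diagonal part at most $3$. By Lemma 3.2, $P=\mathcal LQ_0$ has transverse order at most $4$. Equation (5-1) holds with $Q=\delta Q_0$. □

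Lemma 5.1 deals with frequencies whose component $\omega$ along the leaves is non-zero. At $\omega=0$ we use the waves.

**5.2 Lemma.** *There are finitely many relations $P_1,\dots,P_N$ whose limits have constant coefficients and satisfy the following, along every test sequence.*

(a) *For each $\xi\in\mathbb R^q$, the images of their symbols at $(0,\xi)$ span $\mathcal E$.*

(b) *For each $\xi\neq0$, the same is true of their leading parts.*

*Proof.* We start with two operators whose limits take values in the kernel of $\mathcal L_0$.

If $p\geqslant2$, let $Qf=2fg$. By (3-3), $P=\delta^{-1}\mathcal LQ$ is a relation of weight $1$.

If $p=1$, let $T$ be a local unit section of $V$, and take instead the permitted tensor $Qf=2(Tf)g-L_{fT}g$, where $L$ is the Lie derivative. The tension is natural under foliation-preserving diffeomorphisms, so $\mathcal L(L_{fT}g)=L_{fT}\tau(g)$. Moreover $\delta^{-1}\tau(g)\to\mathcal L_0k_*=0$. Thus $P=\delta^{-1}\mathcal LQ$ is locally a relation, of weight $3$, and its limit is the conformal one composed with $\partial_t$. This holds for both Lagrangians.

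If $p=1$, we also use a slow operator with values in $S^2V^\circ$ and limit

$$
Qf=(\partial_l\partial_lf)\,I_q-(\partial_i\partial_jf).
$$

This tensor is divergence-free, so $\mathcal LQ$ vanishes at $\delta=0$. By Lemma 3.2, $P=\delta^{-1}\mathcal LQ$ is a relation of weight $3$.

In each case $P_*$ is linear in $k_*$. Hence $P$ has the same limits as a sum $\sum_\chi e^{\mathrm i\chi}B_\chi$. Here $\chi$ runs over the phases $\pm\psi_\nu/\varepsilon$, and $B_\chi$ is a slow operator supported in $K_\nu$, whose transverse order does not exceed the weight of $P$.

We next isolate the terms of this sum. Let $D$ be a slow scalar operator of transverse order $4$ with limit $\Delta_V\Theta$. By Lemma 5.1 there is a relation $P_D$ of weight $4$, acting on $\mathcal E$, with the same limit. Each point of $M$ has a neighbourhood which meets only those $K_\nu$ containing the point, and on which the corresponding covectors $\pm\omega_\nu$ are all distinct. Cover $M$ by finitely many such neighbourhoods, and take a subordinate partition of unity. On one of them, with cut-off $\rho$, we retain only these phases. For each of them define:

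$$
\Pi_\chi=\Bigl(\prod_{\chi'\neq\chi}e^{-\mathrm i\chi'}De^{\mathrm i\chi'}\Bigr)e^{-\mathrm i\chi}\rho.
$$

In the limit, the factors in the product have constant coefficients, so they commute with one another and with every $B_{\chi'}$. For $\chi'\neq\chi$, let $\Pi_{\chi\chi'}$ be obtained by omitting the factor labelled $\chi'$. Then $e^{\mathrm i\chi'}B_{\chi'}\Pi_\chi$ has the same limit as $P_D\,e^{\mathrm i\chi'}B_{\chi'}\Pi_{\chi\chi'}$. Consequently

$$
P_\chi=P\,\Pi_\chi-\sum_{\chi'\neq\chi}P_D\,e^{\mathrm i\chi'}B_{\chi'}\Pi_{\chi\chi'}
$$

is a relation with the same limit as $e^{\mathrm i\chi}B_\chi\Pi_\chi$. This limit has constant coefficients. The weight of $P_\chi$ is that of $P$, increased by $4$ for each factor $D$.

The symbol of $D_*$ is non-zero whenever $\omega\neq0$, and its part of degree $4$ in $\xi$ is $-|\omega|^2|\xi|^4$. Suppose that $\rho(o)\neq0$ and $\chi=\pm\psi_\nu/\varepsilon$. It follows that the symbol of $(P_\chi)_*$ at $(0,\xi)$ is a non-zero multiple of the symbol of $(B_\chi)_*$ at

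$$
(\mp\omega_\nu,\ \xi\mp\zeta_\nu).
\tag{5-2}
$$

The same is true of the leading parts when $\xi\neq0$. We take $P_1,\dots,P_N$ to be all the relations $P_\chi$, together with the restriction of $\mathcal L$ to off-diagonal tensors, which is a relation of weight $2$.

(a) Consider the conformal relation, and a control wave with $h_\nu(o)\neq0$. By (3-3), the symbol at (5-2) is a non-zero multiple of

$$
\omega_\nu\otimes\bigl(n\,h_\nu-2(\operatorname{Tr}h_\nu)I\bigr)(\xi\mp\zeta_\nu)\quad(q\geqslant2),
\qquad
\omega_\nu\otimes(\xi\mp2\zeta_\nu)\quad(q=1).
\tag{5-3}
$$

For a horizontal wave $h_\nu\zeta_\nu=0$. So in both cases the difference of the expressions for the two signs is a non-zero multiple of $\omega_\nu\otimes\zeta_\nu$. These tensors span, by Lemma 4.1(c).

(b) By (3-1), the leading part of the off-diagonal relation has image $V\otimes\xi^\perp$. It is therefore enough to show that the other leading parts span $V$ after contraction with $\xi$.

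If $p\geqslant2$, the conformal relation has weight $1$. By (5-3), its contracted leading parts are non-zero multiples of

$$
\bigl(n\,h_\nu(\xi,\xi)-2|\xi|^2\operatorname{Tr}h_\nu\bigr)\,\omega_\nu\quad(q\geqslant2),\qquad\omega_\nu\quad(q=1).
$$

If $p=1$, we use the divergence-free variation. Polarize (3-2), and keep the terms in which the $x$-derivative falls on $Qf$. Writing $S=|\xi|^2I-\xi\xi^T$, the leading part at (5-2) is a non-zero multiple of

$$
Sh_\nu\xi+\tfrac12(\operatorname{Tr}S)\,h_\nu\xi-\tfrac12\operatorname{Tr}(h_\nu S)\,\xi.
$$

Its contraction with $\xi$ is $\frac12|\xi|^2\bigl(q\,h_\nu(\xi,\xi)-|\xi|^2\operatorname{Tr}h_\nu\bigr)$.

When $q\geqslant2$, neither of these linear functionals of $h_\nu$ vanishes on all of $S^2H$, as one sees by testing on $\eta\otimes\eta$ with $\eta\perp\xi$. In every case the assertion now follows from Lemma 4.1(c). □

The relations $P_j$ may contain many derivatives along the leaves. We absorb these by passing to a larger system, which turns out to be elliptic.

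**5.3 Proposition.** *There is an integer $r\geqslant2$ with the following property. If $\varepsilon\leqslant1/r$ and $u$ is permitted, with $\|u-k\|_r\leqslant1/r$, then there is a real linear operator $R=R(u)$ with permitted values such that:*

$$
\mathcal LRv=\delta v,\qquad
\|Rv\|_m\leqslant C_m\bigl(\|v\|_{m+r}+\|u\|_{m+r}\|v\|_r\bigr).
\tag{5-4}
$$

*Proof.* Choose $d\geqslant2$ so that the order of each $P_j$ exceeds its weight by less than $d$. Put $\mathcal J=\bigoplus_{j=0}^dS^jV\otimes\mathcal E$, and define:

$$
\mathbf T(z_0,\dots,z_d)=\sum_j\operatorname{div}_V^jz_j.
$$

We regard the fibre of $\mathcal J$ as the space of $\mathcal E$-valued polynomials in $\mathrm i\omega$ of degree at most $d$.

An admissible $\mathcal E$-valued operator $P$, of transverse order at most $s$ and order at most $s+d$, factors as $P=\mathbf T\hat P$, where $\hat P$ is admissible of order at most $s$. To see this, localize $P$ on the right by a fixed partition of unity, and write it in each chart as $\sum\partial^J\circ c_J$. Each $\partial^J$ is a product $\partial_t^I\partial^{J'}$ with $|I|\leqslant d$ and $|J'|\leqslant s$. Each $\partial_t^I$ is the composition of $\mathbf T$ with a slow operator of order zero. This gives the factorization, which has three properties:

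- if $P_*=0$, then $\hat P_*=0$;
- if $P_*$ has constant coefficients, then so does $\hat P_*$;
- in that case the principal symbol of $\hat P_*$ at $(0,\xi)$, regarded as a polynomial in $\mathrm i\omega$, is the leading part of $P_*$.

The last property follows by comparing terms of degree $s$ in $\xi$.

We now assemble three groups of $\mathcal J$-valued operators.

(i) The operators $\hat P$, for $P=P_j$ and for $P=P_j\circ\operatorname{div}_V$.

(ii) For $2\leqslant j\leqslant d$, an operator of order $4$ whose limit is $\Theta$ on the $j$th summand of $\mathcal J$. To obtain it, note that Lemma 5.1 supplies a relation of weight $4$ and order $4+j$ with limit $\operatorname{div}_V^j\Theta$. Write it as $\operatorname{div}_V^j\tilde\Theta+P$, where $\tilde\Theta$ is slow of order $4$ and $P_*=0$, and take $\tilde\Theta+\hat P$.

(iii) For $0\leqslant j<d$, the first-order operator which sends $z\in S^{j+1}V\otimes\mathcal E$ to $\operatorname{div}_Vz$ in the $j$th summand and $-z$ in the next.

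Let $s$ be the largest of their assigned orders. Compose each operator of order $s'<s$ on the right with the operator $(z_j)\mapsto\sum_{j\leqslant s-s'}\operatorname{div}^jz_j$, where $\operatorname{div}$ is the full divergence on symmetric tensors. This raises the order to $s$, and changes neither the image of the symbol nor, for $\Xi\neq0$, that of the principal symbol. Let $\mathbf E$ be the sum of the resulting operators, acting on the direct sum of their domains. Composition with $\mathbf T$ turns groups (i) and (ii) into relations, and annihilates group (iii). Hence:

$$
\delta\,\mathbf T\mathbf E=\mathcal L\mathbf Q,
\tag{5-5}
$$

for an admissible $\mathbf Q$ with permitted values.

*The principal symbol of $\mathbf E_*$ is surjective for $\Xi\neq0$.* Group (ii) covers the summands with $j\geqslant2$. If $\omega\neq0$, group (iii) covers those with $j=0,1$. If $\omega=0$, group (i) supplies the leading parts of the $P_j$ and their products with all linear polynomials. By Lemma 5.2(b), these span the polynomials modulo terms of degree at least two.

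*The full symbol of $\mathbf E_*$ is surjective for every real $\Xi$.* Modulo the image of group (iii), any $z$ is congruent to $(\mathbf T_*(\mathrm i\Xi)z,0,\dots,0)$. So it suffices that the symbol of $\mathbf T_*\mathbf E_*$ be surjective. This follows from group (ii) if $\omega\neq0$, and from Lemma 5.2(a) if $\omega=0$.

Put $\mathbf K=\mathbf E\mathbf E^*$. Every limit $\mathbf K_*$ is an elliptic operator with constant coefficients whose symbol is invertible on all of $\mathbb R^n$. By compactness, $\mathbf K$ is uniformly elliptic once $r$ is large. The Schauder estimates on unit balls give:

$$
\|z\|_{2s}\leqslant C\bigl(\|\mathbf Kz\|_0+\sup|z|\bigr).
$$

For large $r$ the last term may be omitted. Otherwise there would be a test sequence, and sections $z_j$ with $\sup|z_j|=|z_j(o_j)|=1$ and $\|\mathbf Kz_j\|_0\to0$. A subsequence would converge to a non-zero bounded solution of $\mathbf K_*z=0$. But the Fourier transform of such a solution has empty support.

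Thus $\mathbf K$ is injective. Being elliptic and self-adjoint, it is invertible. Differentiation and interpolation give the usual tame form of the Schauder estimates (compare [10, §II.3.3]):

$$
\|z\|_{m+2s}\leqslant C_m\bigl(\|\mathbf Kz\|_m+\|u\|_{m+r}\|\mathbf Kz\|_0\bigr).
$$

The constants are independent of $\varepsilon$, because this step is carried out on unit balls. Now define

$$
Rv=\operatorname{Re}\,\mathbf Q\,\mathbf E^*\mathbf K^{-1}(v,0,\dots,0).
$$

Then $\mathcal LRv=\delta v$ by (5-5). The estimate in (5-4) follows from the product and composition inequalities for Hölder norms, after increasing $r$. □

## 6. Proof of the Main Theorem

The remaining ingredient is an exact solution of (1-2) near the approximate one.

**Existence Theorem.** *For all small $\varepsilon$ there is a smooth permitted tensor $u$ with $\tau(G+\delta u)=0$. Moreover $\|u-k\|_1\to0$ as $\varepsilon\to0$.*

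We first show how the Main Theorem follows.

*Proof of the Main Theorem.* For the metric $G+\delta u$, the plane field $V$ is critical. By Proposition 4.2, inequality (2-2) holds with $\lambda=\delta/C$, and $\max|\nabla\sigma_V|\leqslant C^2\kappa\lambda$, where $C$ depends only on $n$. We choose $\kappa\leqslant c_0/C^2$ at the outset, and then take $\varepsilon$ small. Proposition 2.2 shows that $V$ is an absolute minimum of $\mathcal F$, with the asserted uniqueness.

Put $g=\varepsilon^2(G+\delta u)$. In the original charts, $g-g_0$ has $C^0$ norm $O(\delta)$ and $C^1$ norm $O(\delta/\varepsilon)$. Its $C^{0,\beta}$ norm is therefore $O(\varepsilon^{\gamma-\beta})$, and $g\in\mathcal U$ for small $\varepsilon$. If $p=1$ then $g=g_0$ on $V$, since $u$ is permitted. For the volume Lagrangian this proves (b). For the energy it proves (a), because rescaling the metric only multiplies $E$ by a constant. □

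**6.1 Remark.** The theorem fails for $\beta=1$. By [11], a non-Hopf flow on the round $S^3$ has strictly greater energy than a Hopf flow, and this inequality persists for all $C^1$-close metrics. It also fails for $n=2$, since rotating a flow on a torus through a constant angle changes neither functional. Part (b) is restricted to flows because we have Lemma 3.2 for the volume only when the metric along the leaves is held fixed, whereas for $p\geqslant2$ the proof varies that metric. We do not know whether (b) holds for all foliations, or whether (a) holds for all non-integrable plane fields.

*Proof of the Existence Theorem.* Put $\Phi(u)=\delta^{-2}\tau(G+\delta u)$ and $\ell=r+2$. By (5-4), $R(u)$ is a right inverse of $D\Phi(u)$. As long as $u$ and $w$ are bounded in $\|\cdot\|_\ell$, we have:

$$
\|\Phi(u)\|_m\leqslant C_m\delta^{-1}(1+\|u\|_{m+2}),\qquad
\|D\Phi(u)w\|_r\leqslant C\delta^{-1}\|w\|_\ell,
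$$

$$
\|\Phi(u+w)-\Phi(u)-D\Phi(u)w\|_r\leqslant C\|w\|_\ell^2.
$$

By Lemma 4.3, $\|\Phi(u_0)\|_r\leqslant C\varepsilon^{1-\gamma}$.

Convolution in the magnified charts provides smoothing operators $S_N$, for $N\geqslant1$, on the bundle of permitted tensors. They satisfy, uniformly in $\varepsilon$:

$$
\|S_Nw\|_{m+j}\leqslant C_{m,j}N^j\|w\|_m,\qquad\|w-S_Nw\|_m\leqslant C_{m,j}N^{-j}\|w\|_{m+j}.
$$

Set $a=6\ell/(1-\gamma)$ and $b=2(\ell+a+1)$. Let $N_0=\varepsilon^{-1/a}$ and $N_{j+1}=N_j^{3/2}$, so that $\delta^{-1}\leqslant N_j^a$. Starting from $u_0$, define:

$$
w_j=R(u_j)\Phi(u_j),\qquad u_{j+1}=u_j-S_{N_j}w_j.
$$

Fix an integer $m\geqslant2a+b+9\ell$, and put $e_j=\|\Phi(u_j)\|_r$ and $U_j=1+\|u_j\|_{m+\ell}$. We claim that for small $\varepsilon$:

$$
e_j\leqslant N_j^{-5\ell},\qquad U_j\leqslant N_j^b.
\tag{6-1}
$$

This holds for $j=0$. Suppose that it holds up to $j$. By (5-4), $\|w_j\|_0\leqslant Ce_j$ and $\|w_j\|_m\leqslant C_mN_j^aU_j$. In particular:

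$$
\|u_{j+1}-u_j\|_\ell\leqslant CN_j^{-4\ell}.
\tag{6-2}
$$

The sum of these bounds tends to zero with $\varepsilon$, so the iterates remain in the domain of $R$. Furthermore:

$$
\begin{aligned}
U_{j+1}&\leqslant(1+C_mN_j^{\ell+a})\,U_j\leqslant N_j^{b/2}U_j\leqslant N_{j+1}^b,\\
e_{j+1}&\leqslant CN_j^{2\ell}e_j^2+C_mN_j^{2a+\ell-m}U_j\leqslant C_mN_j^{-8\ell}\leqslant N_{j+1}^{-5\ell}.
\end{aligned}
$$

This proves (6-1).

Now fix $\varepsilon$, and replace $m$ by an arbitrary integer $m'$. The inequality $U_{j+1}\leqslant N_j^{b/2}U_j$ still holds for all large $j$. Hence $\|u_j\|_{m'+\ell}\leqslant C(m',\varepsilon)N_j^b$, with the exponent $b$ independent of $m'$. Interpolation between this bound and (6-2) shows that $u_j$ converges in every norm $\|\cdot\|_m$. The limit $u$ is smooth and permitted, and satisfies $\Phi(u)=0$. By (6-2), $\|u-k\|_\ell\to0$ as $\varepsilon\to0$. □
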